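\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\B{\mathsf B}
\def\h{\mathfrak h}
\def\RE{\mathbb R}
\def\CO{\mathbb C}
\def\Sf{{\mathbb S^{n-1}}}
\def\dom{\operatorname{dom}}
\def\ran{\operatorname{ran}}
\def\comp{{\rm comp}}

\begin{document}
\title[A short proof of the Limiting Absorption Principle]
{A Short Proof of the Limiting Absorption Principle for Laplace Operators
with Boundary Conditions on Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mantile, Posilicano and Sini on the
limiting absorption principle and the limit Kre\u\i n formula for Laplacians
with self-adjoint boundary conditions on a compact hypersurface. The inverse
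of the Weyl function continues meromorphically across the continuous spectrum.
Solving Kre\u\i n's formula for this inverse shows that its poles there are
exactly the embedded eigenvalues. Semi-boundedness is not needed. The
eigenfunction expansion, the existence and completeness of the wave operators
and the scattering matrix then follow by direct computation, with no further
hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be the smooth boundary of a bounded open subset of $\RE^{n}$, and
let $A=-\Delta_{\Pi,\Theta}$ be a realization of $-\Delta$ in $L^{2}(\RE^{n})$
with self-adjoint boundary conditions on $\Gamma$, parametrized as in
\cite{JDE}. Its resolvent $R(z)$ is related to the free resolvent $R_{0}(z)$
by a Kre\u\i n-type formula,
$$
R(z)-R_{0}(z)=G(z)\Lambda(z)G(\bar z)^{*},\qquad
\Lambda(z)=(\Theta+M(z))^{-1},
$$
where $G(z)$ is a layer operator and $M(z)$ is the Weyl function. Suppose that
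$A$ is semi-bounded and that the elements of $\dom(\Theta)$ have some extra
Sobolev regularity. Mantile, Posilicano and Sini proved
\cite[Theorems 4.2 and 4.5]{MPS} that the positive eigenvalues of $A$ are then
discrete and of finite multiplicity. They also proved that at all other
positive energies the Limiting Absorption Principle (LAP) holds and every
factor in Kre\u\i n's formula has a limit. Under stronger regularity
hypotheses they deduced an eigenfunction expansion and a formula for the
scattering matrix \cite[Theorems 5.5 and 5.6]{MPS}.

In \cite{MPS}, LAP is obtained from Renger's abstract theory \cite{Ren}, whose
hypotheses are checked with a division estimate from \cite{BAD}. The limits of
$\Lambda(z)$ are recovered afterwards by closed range arguments. The wave
operators come from Schatten-von Neumann estimates, and the scattering matrix
from radiation conditions. Mantile and Posilicano \cite{MP1} (see also
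\cite{MP2}) shortened the second step and allowed rough hypersurfaces. They
still use Renger's theorem and semi-boundedness, and they treat scattering by
Schechter's smoothness criterion, the invariance principle and the
Birman-Yafaev scheme. For Dirac operators with $\delta$-shell interactions,
semi-boundedness is avoided in \cite{BHMP} by means of special properties of
the boundary operators of that model.

Our aim is to prove the theorem of \cite{MPS} without any of these tools. We
work with $\Lambda(z)$ from the start and use two facts. First, the jump of
$M(z)$ across $(0,+\infty)$ is an integral of traces of plane waves, so it is
analytic in the energy; hence $\Lambda(z)$ continues meromorphically. Second,
since the trace map is surjective, Kre\u\i n's formula can be solved for
$\Lambda(z)$:
$$
\Lambda(z)=Y(\bar z)^{*}\big(R(z)-R_{0}(z)\big)Y(z),
$$
with $Y(z)$ bounded and affine in $z$. The spectral theorem then identifies
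the positive poles with the positive eigenvalues, and all the assertions
follow at once (Theorem \ref{main}). Besides Kre\u\i n's formula and LAP for
the free Laplacian, which are also the starting points of \cite{MPS}, we need
only the analytic Fredholm theorem. In Section 5 we derive the scattering
results by three explicit computations. Neither semi-boundedness nor the
stronger regularity hypotheses are used.

Several of the ideas are known. Continuation by analytic Fredholm theory goes
back at least to \cite{DMT}. It underlies black box scattering \cite{SZ},
\cite[Chapter 4]{DZ}, where the correspondence between real poles and embedded
eigenvalues is also familiar. It is applied to $\delta$- and
$\delta'$-interactions in \cite{GS} and \cite{Gal}, and to Kre\u\i n-type
formulae for transmission problems in \cite{MP3} and \cite{MP4}. The black box
method would give another proof of LAP for $A$. However, it requires a
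parametrix glued with cut-off functions and it produces the cut-off resolvent,
from which the weighted estimates and the limits of $\Lambda(z)$ remain to be
extracted; none of these steps occurs below. The detection of embedded
eigenvalues through strong limits of Weyl functions is developed in \cite{BR}.
The second formula above is an exact version of the bound on $\Lambda(z)$ by
the resolvent difference found in \cite[Section 4]{MPS} and
\cite[Section 3]{MP1}. Section 5 follows, as \cite{MPS} does, the stationary
scheme of \cite{Ike} and \cite{Agm}. Our contribution is to combine these
ideas so that no uniqueness theorem, division estimate or abstract scattering
theory is required.

The smoothness of $\Gamma$ enters only through the trace theorem,
Theorem \ref{Krein-thm} and the compactness of $\Lambda(z)$.

\section{Preliminaries}

\subsection{Traces, layer operators and the Weyl function}
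Function spaces are over $\RE^{n}$ unless otherwise indicated. All the
pairings $\langle\cdot,\cdot\rangle$ extend $L^{2}$ scalar products and are
conjugate-linear in the first variable; adjoints refer to these pairings. We
set $\CO_{\pm}:=\{z:\pm\operatorname{Im}z>0\}$, $A_{0}:=-\Delta|H^{2}$ and
$R_{0}(z):=(A_{0}-z)^{-1}$.

The trace map $\gamma u:=(u|\Gamma)\oplus(\partial_{\nu}u|\Gamma)$ is bounded
from $H^{2}$ onto $H^{3/2}(\Gamma)\oplus H^{1/2}(\Gamma)$. We fix an
orthogonal projection $\Pi$ in the latter space and put
$$
\h:=\ran(\Pi),\qquad \tau:=\Pi\gamma\in\B(H^{2},\h).
$$
The dual $\h'$ is identified with the range of the dual projection $\Pi'$ in
$H^{-3/2}(\Gamma)\oplus H^{-1/2}(\Gamma)$. The map $\tau$ is surjective. It
extends to $H^{2}_{\rm loc}$ by $\tau u:=\tau(\chi u)$, where
$\chi\in C^{\infty}_{\comp}$ equals $1$ near $\Gamma$. In particular, if
$e_{\xi}(x):=e^{i\xi\cdot x}$, then $\xi\mapsto\tau e_{\xi}$ is an entire
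$\h$-valued function on $\CO^{n}$.

For $z\notin[0,+\infty)$ define
$$
G(z):=(\tau R_{0}(\bar z))^{*}\in\B(\h',L^{2}),\quad G:=G(-1),\quad
M(z):=\tau(G-G(z)).
$$
The resolvent identity gives, for $z,w\notin[0,+\infty)$,
\begin{equation}\label{GM}
\begin{split}
G(z)&=G(w)+(z-w)R_{0}(z)G(w),\\
M(z)&=M(w)-(z-w)\tau R_{0}(z)G(w).
\end{split}
\end{equation}
Thus $M$ is well defined and holomorphic with values in $\B(\h',\h)$, and
$M(-1)=0$.

\subsection{Weighted spaces}
Let $L^{2}_{\alpha}$ be the space with norm
$\|(1+|x|^{2})^{\alpha/2}u\|_{L^{2}}$, and let $H^{2}_{\alpha}$ be the
corresponding Sobolev space of order two. The map $\tau$ is bounded on every
$H^{2}_{\alpha}$. If $\alpha>\frac n2$ and $\xi\in\RE^{n}$, then
$e_{\xi}\in H^{2}_{-\alpha}$, and the unitary Fourier transform of
$u\in L^{2}_{\alpha}$ is the continuous function
$Fu(\xi)=(2\pi)^{-n/2}\langle e_{\xi},u\rangle$.

\begin{lemma}\label{decay}
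For $w\notin[0,+\infty)$ and any $\alpha$, one has
$G(w)\in\B(\h',L^{2}_{\alpha})$ and
\begin{equation}\label{FG}
\langle e_{\xi},G(w)\phi\rangle
=(|\xi|^{2}-w)^{-1}\langle\tau e_{\xi},\phi\rangle,\qquad\xi\in\RE^{n}.
\end{equation}
\end{lemma}

\begin{proof}
The distribution $f:=\tau^{*}\phi\in H^{-2}$ is supported in $\Gamma$, and
$(-\Delta-w)G(w)\phi=f$. Taking Fourier transforms gives \eqref{FG}. For every
multi-index $\beta$, the $H^{-2}$ norm of $x^{\beta}f=x^{\beta}\chi f$ is at
most $C_{\beta}\|\phi\|$. Every derivative of $(|\xi|^{2}-w)^{-1}$ is
$O((1+|\xi|^{2})^{-1})$. Hence Leibniz's rule gives
$\|\partial^{\beta}FG(w)\phi\|_{L^{2}}\le C'_{\beta}\|\phi\|$.
\end{proof}

\section{Self-adjoint realizations and Kre\u\i n's formula}

Let $\Theta:\dom(\Theta)\subseteq\h'\to\h$ be densely defined, with
$\Theta^{*}=\Theta$. The operators under study are those constructed in
\cite[Theorem 4.4]{JDE}:

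\begin{theorem}\label{Krein-thm}
The operator $A=-\Delta_{\Pi,\Theta}$ defined by
\begin{equation}\label{defA}
\begin{gathered}
\dom(A):=\{u_{\circ}+G\phi:\ u_{\circ}\in H^{2},\ \phi\in\dom(\Theta),\
\tau u_{\circ}=\Theta\phi\},\\
A(u_{\circ}+G\phi):=-\Delta u_{\circ}-G\phi,
\end{gathered}
\end{equation}
is self-adjoint in $L^{2}$. For $z\notin\RE$, the map
$\Theta+M(z):\dom(\Theta)\to\h$ is bijective, with inverse
$\Lambda(z)\in\B(\h,\h')$, and
\begin{equation}\label{Krein}
R(z):=(A-z)^{-1}=R_{0}(z)+G(z)\Lambda(z)\tau R_{0}(z).
\end{equation}
\end{theorem}

Our only hypothesis is assumption (3.5) of \cite{MPS}:
\begin{equation}\label{reg}
\dom(\Theta)\subseteq H^{s_{1}}(\Gamma)\oplus H^{s_{2}}(\Gamma)
\quad\text{for some } s_{1}>-\tfrac32,\ s_{2}>-\tfrac12 .
\end{equation}
By the closed graph theorem, $\Lambda(z)$ is then bounded into
$H^{s_{1}}(\Gamma)\oplus H^{s_{2}}(\Gamma)$. By the compactness of Sobolev
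embeddings, $\Lambda(z):\h\to\h'$ is therefore \emph{compact}. We make no
other use of \eqref{reg}.

We now solve \eqref{Krein} for $\Lambda(z)$. As a bounded surjection between
Hilbert spaces, $\tau$ has a right inverse $X\in\B(\h,H^{2})$. Put
$$
Y(z):=(A_{0}-z)X\in\B(\h,L^{2}),\qquad z\in\CO .
$$

\begin{lemma}\label{inverse}
For $z\notin\RE$,
\begin{equation}\label{Krein-inv}
\Lambda(z)=Y(\bar z)^{*}\big(R(z)-R_{0}(z)\big)Y(z).
\end{equation}
In particular, $\Lambda(z)^{*}=\Lambda(\bar z)$.
\end{lemma}

\begin{proof}
One has $\tau R_{0}(z)Y(z)=\tau X=1$. The adjoint of this identity at $\bar z$
is $Y(\bar z)^{*}G(z)=1$. Now use \eqref{Krein}.
\end{proof}

\begin{remark}
The spectral parameter of \cite{MPS} has the opposite sign: our $G(z)$ and
$M(z)$ are $G_{-z}\Pi'$ and $\Pi M_{-z}\Pi'$ there. Statements about $G(z)$
and $M(z)$ do not involve $\Theta$, so the choice $\Pi=1$ gives them for
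$G_{-z}$ and $M_{-z}$ themselves. The set
$$
E:=(0,+\infty)\setminus\sigma_{p}(A)
$$
is $-E^{-}_{\Pi,\Theta}$ in the notation of \cite{MPS}. Superscripts $\pm$
will refer to $k^{2}\pm i0$, as in \cite[(4.1)]{MPS}.
\end{remark}

\section{The Limiting Absorption Principle}

We use two classical results: LAP for the free Laplacian
\cite[Theorem 4.1]{Agm} and the analytic Fredholm theorem
\cite[Theorem VI.14]{RS}.

\begin{theorem}\label{LAP0}
For $\alpha>\frac12$, the restriction of $R_{0}$ to $\CO_{\pm}$ has a
norm-continuous extension
$R_{0}^{\pm}:\CO_{\pm}\cup(0,+\infty)\to\B(L^{2}_{\alpha},H^{2}_{-\alpha})$.
\end{theorem}

\begin{theorem}\label{Fredholm}
Let $K$ be a holomorphic function on a connected open set $U\subseteq\CO$,
whose values are compact operators in a separable Hilbert space. If $1+K(z)$
is invertible for some $z\in U$, then $(1+K(z))^{-1}$ is meromorphic in $U$
and its residues have finite rank.
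\end{theorem}

By Lemma \ref{decay} and Theorem \ref{LAP0}, we may let $z$ reach
$(0,+\infty)$ in \eqref{GM}. This gives norm-continuous extensions
\begin{equation}\label{GMpm}
\begin{split}
G^{\pm}(z)&=G(w)+(z-w)R^{\pm}_{0}(z)G(w)\in\B(\h',L^{2}_{-\alpha}),\\
M^{\pm}(z)&=M(w)-(z-w)\tau R^{\pm}_{0}(z)G(w)\in\B(\h',\h)
\end{split}
\end{equation}
of $G(z)$ and $M(z)$ from $\CO_{\pm}$ to $\CO_{\pm}\cup(0,+\infty)$, for any
$\alpha>\frac12$. From now on we use \eqref{GM}, \eqref{FG} and \eqref{GMpm}
with $w=-1$.

\begin{lemma}\label{cont}
1) For $\lambda=k^{2}$, $k>0$, and $u\in L^{2}_{\alpha}$, $\alpha>\frac n2$,
\begin{equation}\label{jump}
\big(R_{0}^{+}(\lambda)-R_{0}^{-}(\lambda)\big)u
=ic_{k}\int_{\Sf}\langle e_{k\omega},u\rangle\,e_{k\omega}\,d\omega,
\qquad c_{k}:=\frac1{4\pi}\Big(\frac k{2\pi}\Big)^{n-2}.
\end{equation}
2) Both $M^{+}$ and $M^{-}$ extend holomorphically to
$U:=\CO\setminus(-\infty,0]$.
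\end{lemma}

\begin{proof}
1) For $v\in C^{\infty}_{\comp}$, Plancherel's formula gives
$$
\big\langle v,\big(R_{0}(\lambda+i\epsilon)-R_{0}(\lambda-i\epsilon)\big)u
\big\rangle
=\int_{0}^{\infty}\frac{2i\epsilon\,\rho(t)\,dt}{(t-\lambda)^{2}+\epsilon^{2}},
$$
where
$\rho(t):=\frac12t^{\frac n2-1}\int_{\Sf}(\overline{Fv}\,Fu)(\sqrt t\,\omega)
\,d\omega$ is continuous and integrable on $(0,+\infty)$. As
$\epsilon\downarrow0$, this Poisson integral tends to $2\pi i\rho(\lambda)$,
which gives \eqref{jump}.

2) For $z\in U$ let $k:=\sqrt z$, $\operatorname{Re}k>0$, and
$$
J(z)\phi:=ic_{k}\int_{\Sf}\langle\tau e_{\bar k\omega},\phi\rangle\,
\tau e_{k\omega}\,d\omega .
$$
Since $\xi\mapsto\tau e_{\xi}$ is entire, $J:U\to\B(\h',\h)$ is holomorphic.
By \eqref{GMpm}, \eqref{jump} and \eqref{FG}, $M^{+}-M^{-}=-J$ on
$(0,+\infty)$. Define $M^{\pm}:=M\mp J$ on $\CO_{\mp}$. Then $M^{\pm}$ is
continuous on $U$ and holomorphic off the real axis. By Morera's theorem it is
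holomorphic on $U$.
\end{proof}

The following is the main theorem. Together with \eqref{GMpm}, it contains
\cite[Theorems 4.2 and 4.5]{MPS}.

\begin{theorem}\label{main}
Assume \eqref{reg} and let $\alpha>\frac12$.

\noindent
1) The positive eigenvalues of $A$ have finite multiplicity and no
accumulation point in $(0,+\infty)$.

\noindent
2) For $\lambda\in E$, the map $\Theta+M^{\pm}(\lambda):\dom(\Theta)\to\h$ is
bijective. Its inverse $\Lambda^{\pm}(\lambda)\in\B(\h,\h')$ is real-analytic
on $E$, and is the norm limit of $\Lambda(z)$ as $\CO_{\pm}\ni z\to\lambda$.

\noindent
3) The restriction of $R$ to $\CO_{\pm}$ has a norm-continuous extension
$R^{\pm}:\CO_{\pm}\cup E\to\B(L^{2}_{\alpha},L^{2}_{-\alpha})$, and
$$
R^{\pm}(\lambda)=R^{\pm}_{0}(\lambda)
+G^{\pm}(\lambda)\big(\Theta+M^{\pm}(\lambda)\big)^{-1}
\tau R^{\pm}_{0}(\lambda),\qquad\lambda\in E .
$$
\end{theorem}

\begin{proof}
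Fix a sign. The operator $\Lambda(\pm i)$ is compact and maps $\h$ bijectively
onto $\dom(\Theta)$. For $z\in U$,
$$
\big(\Theta+M^{\pm}(z)\big)\Lambda(\pm i)=1+K(z),\qquad
K(z):=\big(M^{\pm}(z)-M(\pm i)\big)\Lambda(\pm i).
$$
The function $K$ is compact-valued, holomorphic by Lemma \ref{cont}, and zero
at $\pm i$. By Theorem \ref{Fredholm},
$$
\Lambda^{\pm}(z):=\Lambda(\pm i)(1+K(z))^{-1}
$$
is meromorphic in $U$, with residues of finite rank. Since $\Lambda(\pm i)$ is
injective, $\Lambda^{\pm}$ and $(1+K)^{-1}$ have the same poles. At every
other point $1+K(z)$ is invertible, so $\Theta+M^{\pm}(z)$ is bijective with
inverse $\Lambda^{\pm}(z)$. In particular, $\Lambda^{\pm}=\Lambda$ on
$\CO_{\pm}$.

Let $\lambda>0$, let $P_{\lambda}$ be the orthogonal projection onto
$\ker(A-\lambda)$, and let $z=\lambda\pm i\epsilon$, $\epsilon\downarrow0$. By
the spectral theorem, the contractions $(\lambda-z)R(z)$ and
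$(\lambda-z)R_{0}(z)$ converge strongly to $P_{\lambda}$ and to $0$,
respectively. Hence \eqref{Krein-inv} gives
\begin{equation}\label{res1}
(\lambda-z)\Lambda(z)\to N_{\lambda}:=Y(\lambda)^{*}P_{\lambda}Y(\lambda)
\quad\text{strongly}.
\end{equation}
So $\Lambda^{\pm}$ has at most a simple pole at $\lambda$, with residue
$-N_{\lambda}$, and the convergence in \eqref{res1} holds in norm. Multiplying
\eqref{Krein} by $\lambda-z$ and passing to the limit in $L^{2}_{-\alpha}$, we
get
\begin{equation}\label{res2}
P_{\lambda}u=G^{\pm}(\lambda)N_{\lambda}\tau R_{0}^{\pm}(\lambda)u,
\qquad u\in L^{2}_{\alpha}.
\end{equation}
Since $L^{2}_{\alpha}$ is dense in $L^{2}$, \eqref{res1} and \eqref{res2} show
that $P_{\lambda}$ and $N_{\lambda}$ have the same rank, which is finite. Thus
the positive poles of $\Lambda^{\pm}$ are exactly the positive eigenvalues of
$A$. This proves 1) and 2). Every factor on the right of \eqref{Krein} now
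extends norm-continuously to $\CO_{\pm}\cup E$, which proves 3).
\end{proof}

\begin{corollary}\label{sc}
Assume \eqref{reg}. Then $A$ has no singular continuous spectrum, and the
projection onto its absolutely continuous subspace is $P_{ac}=1_{E}(A)$.
\end{corollary}

\begin{proof}
For $u\in L^{2}_{\alpha}$, $\alpha>\frac12$, the limit
\begin{equation}\label{Stone}
\lim_{\epsilon\downarrow0}\frac\epsilon\pi\,
\|R(\lambda\pm i\epsilon)u\|_{L^{2}}^{2}
=\frac1\pi\operatorname{Im}\langle u,R^{+}(\lambda)u\rangle
\end{equation}
is locally uniform on the open set $E$. By Stone's formula, it is the density
on $E$ of the spectral measure of $u$. Such $u$ are dense, so
$1_{E}(A)\le P_{ac}$. Since $R(i)-R_{0}(i)$ is compact, Weyl's theorem gives
$\sigma_{ess}(A)=[0,+\infty)$. Hence $\sigma(A)\setminus E$ is countable, and
the range of $1-1_{E}(A)$ is spanned by eigenvectors.
\end{proof}

\begin{remark}
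Although we do not need it, the positive eigenvalues cannot accumulate at $0$
either. By Rellich's theorem, a square integrable solution of
$(\Delta+k^{2})u=0$, $k>0$, in the exterior of a ball vanishes there
\cite[Corollary 4.8]{Leis}. So if $Au=\lambda u$ with $\lambda>0$, then
$u=(\lambda-i)1_{D}R(i)u$ for a fixed ball $D\supset\Gamma$. As $1_{D}R(i)$ is
compact, there is no orthonormal sequence of such eigenfunctions with bounded
eigenvalues.
\end{remark}

\section{Generalized eigenfunctions, wave operators and the scattering matrix}

In this section we assume \eqref{reg}, fix $\alpha>\frac n2$ and write
$\lambda=k^{2}$ with $k>0$. Let $\tilde A$ be the operator in
$L^{2}_{-\alpha}$ defined by \eqref{defA} with $H^{2}_{-\alpha}$ in place of
$H^{2}$. For completeness we include the computation of
\cite[Theorem 5.1]{MPS}.

\begin{lemma}
For $\lambda\in E$ and either sign, $\ker(\tilde A-\lambda)$ consists of the
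functions $h+G^{\pm}(\lambda)\Lambda^{\pm}(\lambda)\tau h$, where
$h\in H^{2}_{-\alpha}$ and $(\Delta+\lambda)h=0$.
\end{lemma}

\begin{proof}
Substitute $u_{\circ}=h+(\lambda+1)R_{0}^{\pm}(\lambda)G\phi$ in
$u=u_{\circ}+G\phi$. By \eqref{GMpm}, $u=h+G^{\pm}(\lambda)\phi$, and the
condition $\tau u_{\circ}=\Theta\phi$ becomes
$\tau h=(\Theta+M^{\pm}(\lambda))\phi$. Since
$(-\Delta-\lambda)R_{0}^{\pm}(\lambda)=1$, one has
$(\tilde A-\lambda)u=(-\Delta-\lambda)h$.
\end{proof}

The set $\mathcal O:=\{\xi\in\RE^{n}:|\xi|^{2}\in E\}$ is open and of full
measure. For $\xi\in\mathcal O$ and $u\in L^{2}_{\alpha}$, define
$$
u^{\pm}_{\xi}:=e_{\xi}+G^{\mp}(|\xi|^{2})\Lambda^{\mp}(|\xi|^{2})\tau e_{\xi},
\qquad F_{\pm}u(\xi):=(2\pi)^{-n/2}\langle u^{\pm}_{\xi},u\rangle .
$$
Given such a $u$, put
$$
\phi(z):=\Lambda(z)\tau R_{0}(z)u,\qquad v(z):=u+(z+1)G\phi(z).
$$
By \eqref{Krein} and \eqref{GM},
\begin{equation}\label{Rv}
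R(z)u=G\phi(z)+R_{0}(z)v(z).
\end{equation}
As $\CO_{\pm}\ni z\to\lambda\in E$, Theorem \ref{main} gives
$\phi(z)\to\phi^{\pm}:=\Lambda^{\pm}(\lambda)\tau R_{0}^{\pm}(\lambda)u$ in
$\h'$, and $v(z)\to v^{\pm}:=u+(\lambda+1)G\phi^{\pm}$ in $L^{2}_{\alpha}$. We
have $G^{\mp}(\lambda)^{*}=\tau R_{0}^{\pm}(\lambda)$ and, by
Lemma \ref{inverse}, $\Lambda^{\mp}(\lambda)^{*}=\Lambda^{\pm}(\lambda)$.
Together with \eqref{FG}, these give
\begin{equation}\label{Fv}
(2\pi)^{n/2}F_{\pm}u(k\omega)
=\langle e_{k\omega},u\rangle+\langle\tau e_{k\omega},\phi^{\pm}\rangle
=\langle e_{k\omega},v^{\pm}\rangle,\qquad\omega\in\Sf .
\end{equation}

\begin{theorem}\label{wave}
1) The maps $F_{\pm}$ extend to bounded operators in $L^{2}$. For every
bounded Borel function $f$,
$$
F_{\pm}^{*}F_{\pm}=P_{ac},\qquad F_{\pm}f(A)=f(|\cdot|^{2})F_{\pm}.
$$
In particular, $F_{\pm}Au=|\cdot|^{2}F_{\pm}u$ for $u\in\dom(A)$.

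\noindent
2) The wave operators
$W_{\pm}:=\text{\rm s-}\lim_{t\to\pm\infty}e^{itA}e^{-itA_{0}}$ exist, and
$W_{\pm}=F_{\pm}^{*}F$. Consequently $F_{\pm}F_{\pm}^{*}=1$ and
$\ran(W_{\pm})=\ran(P_{ac})$.
\end{theorem}

\begin{proof}
1) Let $u\in L^{2}_{\alpha}$, $\lambda\in E$ and $z=\lambda\pm i\epsilon$. The
term $G\phi(z)$ in \eqref{Rv} stays bounded in $L^{2}$, so it does not
contribute to \eqref{Stone}. For the other term,
$$
\frac\epsilon\pi\|R_{0}(z)v(z)\|_{L^{2}}^{2}
=\frac1{2\pi i}\big\langle v(z),
\big(R_{0}(\lambda+i\epsilon)-R_{0}(\lambda-i\epsilon)\big)v(z)\big\rangle .
$$
By Theorem \ref{LAP0}, \eqref{jump} and \eqref{Fv}, the spectral density
\eqref{Stone} therefore equals
$\frac12k^{n-2}\int_{\Sf}|F_{\pm}u(k\omega)|^{2}d\omega$. Since
$d\xi=\frac12k^{n-2}d\lambda\,d\omega$, integration over $E$ gives
$$
\langle u,f(A)P_{ac}u\rangle
=\int_{\RE^{n}}f(|\xi|^{2})\,|F_{\pm}u(\xi)|^{2}d\xi .
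$$
Thus $F_{\pm}$ is bounded and $F_{\pm}^{*}f(|\cdot|^{2})F_{\pm}=f(A)P_{ac}$
for all $f$. Let $T:=F_{\pm}f(A)-f(|\cdot|^{2})F_{\pm}$. Each of the four
products in the expansion of $T^{*}T$ equals $|f|^{2}(A)P_{ac}$, and they
cancel. So $T=0$. The choice $f(t)=(t-i)^{-1}$ gives the last assertion.

2) Let $g\in C^{\infty}_{\comp}(\mathcal O)$ and
$g_{t}(\xi):=e^{-it|\xi|^{2}}g(\xi)$. By 1),
\begin{equation}\label{diff}
\|e^{itA}e^{-itA_{0}}F^{*}g-F_{\pm}^{*}g\|_{L^{2}}
=\|(F_{\pm}^{*}-F^{*})g_{t}\|_{L^{2}}.
\end{equation}
By the definition of $F_{\pm}$, one has
$F_{\pm}^{*}g_{t}=(2\pi)^{-n/2}\int g_{t}(\xi)u^{\pm}_{\xi}\,d\xi$, the
integral being taken in $L^{2}_{-\alpha}$. Polar coordinates and \eqref{GMpm}
give
$$
(F_{\pm}^{*}-F^{*})g_{t}=\int_{E}e^{-it\lambda}
\big(w_{0}(\lambda)+R_{0}^{\mp}(\lambda)w_{1}(\lambda)\big)\,d\lambda,
$$
where $w_{1}(\lambda):=(\lambda+1)w_{0}(\lambda)$ and
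$$
w_{0}(\lambda):=\frac{k^{n-2}}{2(2\pi)^{n/2}}\,G\Lambda^{\mp}(\lambda)
\int_{\Sf}g(k\omega)\,\tau e_{k\omega}\,d\omega .
$$
Since $\Lambda^{\mp}$ is analytic on $E$, both $w_{j}$ belong to
$C^{\infty}_{\comp}(E;L^{2}_{\alpha})$. Hence the $L^{2}$ norms of
$\check w_{j}(s):=\int e^{-is\lambda}w_{j}(\lambda)\,d\lambda$ decrease
rapidly as $|s|\to\infty$. From
$$
R_{0}(\lambda\mp i\epsilon)
=-i\int_{0}^{\pm\infty}e^{-\epsilon|s|}e^{is(A_{0}-\lambda)}\,ds
$$
and Fubini's theorem we obtain
$$
\int_{E}e^{-it\lambda}R_{0}(\lambda\mp i\epsilon)w_{1}(\lambda)\,d\lambda
=-i\int_{0}^{\pm\infty}e^{-\epsilon|s|}e^{isA_{0}}\check w_{1}(t+s)\,ds .
$$
As $\epsilon\downarrow0$, the left side converges in $L^{2}_{-\alpha}$ by
Theorem \ref{LAP0}, and the right side converges in $L^{2}$ by dominated
convergence. Therefore
$$
(F_{\pm}^{*}-F^{*})g_{t}
=\check w_{0}(t)-i\int_{t}^{\pm\infty}e^{i(s-t)A_{0}}\check w_{1}(s)\,ds,
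$$
which tends to $0$ in $L^{2}$ as $t\to\pm\infty$. The functions $g$ are dense,
so by \eqref{diff} the limits $W_{\pm}$ exist and equal $F_{\pm}^{*}F$. They
are isometric, being strong limits of unitary operators, and so
$F_{\pm}F_{\pm}^{*}=1$. Finally, $W_{\pm}W_{\pm}^{*}=F_{\pm}^{*}F_{\pm}=P_{ac}$.
\end{proof}

Let $S:=W_{+}^{*}W_{-}$ be the scattering operator, and write
$g_{(k)}(\omega):=g(k\omega)$. The scattering matrix is the family of
operators $S_{k}$ in $L^{2}(\Sf)$ such that, for every $g\in L^{2}$, one has
$(FSF^{*}g)_{(k)}=S_{k}g_{(k)}$ for a.e. $k>0$.

\begin{theorem}\label{SM}
The scattering matrix has a norm-continuous version on $\{k>0:k^{2}\in E\}$,
given by
\begin{gather*}
S_{k}f(\omega)=f(\omega)-\int_{\Sf}s_{k}(\omega,\omega')f(\omega')\,d\omega',\\
s_{k}(\omega,\omega'):=-\frac i{4\pi}\Big(\frac k{2\pi}\Big)^{n-2}
\big\langle\tau e_{k\omega},
\big(\Theta+M^{+}(k^{2})\big)^{-1}\tau e_{k\omega'}\big\rangle .
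\end{gather*}
\end{theorem}

\begin{proof}
Define $S_{k}$ by these formulae; it is norm-continuous by
Theorem \ref{main}. Let $u\in L^{2}_{\alpha}$, and omit the argument
$\lambda\in E$. By \eqref{GMpm} and the definitions of $v^{-}$ and
$\phi^{\pm}$,
$$
\tau R_{0}^{\pm}v^{-}=\tau R_{0}^{\pm}u-M^{\pm}\phi^{-}
=(\Theta+M^{\pm})\phi^{\pm}-M^{\pm}\phi^{-}.
$$
Subtracting these two identities gives
$\tau(R_{0}^{+}-R_{0}^{-})v^{-}=(\Theta+M^{+})(\phi^{+}-\phi^{-})$. By
\eqref{jump},
$$
\phi^{+}-\phi^{-}=ic_{k}\int_{\Sf}\langle e_{k\omega'},v^{-}\rangle\,
\Lambda^{+}\tau e_{k\omega'}\,d\omega' .
$$
Pairing with $\tau e_{k\omega}$ and using \eqref{Fv}, we find
\begin{equation}\label{SF}
(F_{+}u)_{(k)}=S_{k}(F_{-}u)_{(k)} .
\end{equation}
By Theorem \ref{wave}, $FSF^{*}F_{-}=F_{+}F_{-}^{*}F_{-}=F_{+}$. So \eqref{SF}
is the required relation for $g=F_{-}u$. These $g$ are dense in $L^{2}$,
because $F_{-}$ is surjective. Since $S_{k}$ is locally bounded, the relation
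extends to every $g\in L^{2}$.
\end{proof}

\begin{remark}
With our conventions on signs and pairings, the kernel printed in
\cite[Theorem 5.6]{MPS} is $\overline{s_{k}}$. What the proof there
establishes is
$$
u^{+}_{k\omega}=u^{-}_{k\omega}
-\int_{\Sf}\overline{s_{k}(\omega,\omega')}\,u^{-}_{k\omega'}\,d\omega' .
$$
This is equivalent to \eqref{SF}, because $F_{\pm}u(\xi)$ is conjugate-linear
in $u^{\pm}_{\xi}$. The two results thus agree once that conjugation is taken
into account.
\end{remark}

\section{Examples}

The Dirichlet, Neumann, Robin, $\delta$ and $\delta'$ realizations listed in
\cite[Sections 6 and 7]{MPS}, on $\Gamma$ or on a relatively open part
$\Sigma\subset\Gamma$, all have
$\dom(\Theta)\subseteq H^{-1/2}(\Gamma)\oplus H^{1/2}(\Gamma)$. Hence
\eqref{reg} holds, and Theorems \ref{main}, \ref{wave} and \ref{SM} apply to
them with nothing further to check.

For the conditions assigned on the whole of $\Gamma$, one even has
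$\dom(\Theta)\subseteq H^{1/2}(\Gamma)\oplus H^{3/2}(\Gamma)$. Whenever this
inclusion holds, the layer potentials $G\phi$, $\phi\in\dom(\Theta)$, are of
class $H^{2}$ on each side of $\Gamma$. Reading $\gamma$ as the mean of the
one-sided traces, one can then define $B_{\Theta}:=\Theta+\tau G$ (see
\cite[Corollary 4.8]{JDE}). By \eqref{GMpm},
$$
\Theta+M^{\pm}(\lambda)=B_{\Theta}-\tau G^{\pm}(\lambda)
\quad\text{on }\dom(\Theta).
$$
Substituting this in Theorems \ref{main} and \ref{SM} gives the alternative
forms of the limit resolvent and of the scattering matrix in
\cite[Corollary 4.6 and Theorem 5.6]{MPS}.

\begin{thebibliography}{99}

\bibitem{Agm} S. Agmon, Spectral properties of Schr\"odinger operators and
scattering theory. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{2}
(1975), 151--218.

\bibitem{BHMP} J. Behrndt, M. Holzmann, A. Mantile, A. Posilicano, Limiting
absorption principle and scattering matrix for Dirac operators with
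$\delta$-shell interactions. \emph{J. Math. Phys.} \textbf{61} (2020), 033504.

\bibitem{BR} J. Behrndt, J. Rohleder, Spectral analysis of selfadjoint
elliptic differential operators, Dirichlet-to-Neumann maps, and abstract Weyl
functions. \emph{Adv. Math.} \textbf{285} (2015), 1301--1338.

\bibitem{BAD} M. Ben-Artzi, A. Devinatz, The limiting absorption principle for
partial differential operators. \emph{Mem. Amer. Math. Soc.} \textbf{66}
(1987), no. 364.

\bibitem{DMT} C. L. Dolph, J. B. McLeod, D. Thoe, The analytic continuation of
the resolvent kernel and scattering operator associated with the Schroedinger
operator. \emph{J. Math. Anal. Appl.} \textbf{16} (1966), 311--332.

\bibitem{DZ} S. Dyatlov, M. Zworski, \emph{Mathematical Theory of Scattering
Resonances}. Graduate Studies in Mathematics 200, Amer. Math. Soc., 2019.

\bibitem{Gal} J. Galkowski, Distribution of resonances in scattering by thin
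barriers. \emph{Mem. Amer. Math. Soc.} \textbf{259} (2019); arXiv:1404.3709.

\bibitem{GS} J. Galkowski, H. Smith, Restriction bounds for the free resolvent
and resonances in lossy scattering. \emph{Int. Math. Res. Not.} (2015);
arXiv:1401.6243.

\bibitem{Ike} T. Ikebe, Eigenfunction expansions associated with the
Schroedinger operators and their applications to scattering theory.
\emph{Arch. Rational Mech. Anal.} \textbf{5} (1960), 1--34.

\bibitem{Leis} R. Leis, \emph{Initial Boundary Value Problems in Mathematical
Physics}. Teubner and Wiley, 1986.

\bibitem{MP1} A. Mantile, A. Posilicano, Asymptotic completeness and S-matrix
for singular perturbations. \emph{J. Math. Pures Appl.} \textbf{130} (2019),
36--67.

\bibitem{MP2} A. Mantile, A. Posilicano, Scattering theory with both regular
and singular perturbations. \emph{J. Spectr. Theory} \textbf{13} (2023),
1057--1109.

\bibitem{MP3} A. Mantile, A. Posilicano, Resolvent, spectrum and resonances
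for the acoustic operator with piecewise constant coefficients.
arXiv:2601.17522.

\bibitem{MP4} A. Mantile, A. Posilicano, Sign-indefinite transmission
conditions and near-zero eigenvalues and resonances. arXiv:2610.18483.

\bibitem{JDE} A. Mantile, A. Posilicano, M. Sini, Self-adjoint elliptic
operators with boundary conditions on not closed hypersurfaces.
\emph{J. Differential Equations} \textbf{261} (2016), 1--55.

\bibitem{MPS} A. Mantile, A. Posilicano, M. Sini, Limiting absorption
principle, generalized eigenfunctions, and scattering matrix for Laplace
operators with boundary conditions on hypersurfaces. \emph{J. Spectr. Theory}
\textbf{8} (2018), 1443--1486. Numbering as in arXiv:1605.03240.

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics
I: Functional Analysis}. Revised edition, Academic Press, 1980.

\bibitem{Ren} W. Renger, Limiting absorption principle for singularly
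perturbed operators. \emph{Math. Nachr.} \textbf{228} (2001), 163--187.

\bibitem{SZ} J. Sj\"ostrand, M. Zworski, Complex scaling and the distribution
of scattering poles. \emph{J. Amer. Math. Soc.} \textbf{4} (1991), 729--769.

\end{thebibliography}
\end{document}
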